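\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Opt}{\mathrm{Opt}}

\begin{document}

\title{Optimal Prefix Codes Can Be Constructed in Optimal Time for Every Profile of Codeword Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The profile of a prefix code lists the number of codewords of each length. We give one algorithm that constructs a minimum-redundancy binary prefix code for $n$ unsorted weights and is asymptotically optimal for every profile, even against linear decision trees designed for that profile. Let $k$ be the number of distinct codeword lengths. The running time is always within the $O(kn)$ bound of Belal and Elmasry and within the $O(n\log\alpha)$ bound of Barbay, where $\alpha$ is the alternation. It is $O(n)$ on natural inputs for which both bounds are $\Theta(n\log n)$. For presorted weights we lower the number of comparisons from $O(9^k\log^{2k}n)$ to $O(2^k\log(2+n/2^k))$, and show that this is tight for $5\le k\le\lg n$. For unsorted integer weights on a word RAM we obtain deterministic $O(n)$ time whenever $k\le(1-\varepsilon)\lg n$.
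\end{abstract}

\section{Introduction}

Minimum-redundancy codes are a standard component of data compression. The usual way to construct one begins by sorting the symbol weights, and everything after that takes linear time. It is therefore natural to ask how much of the sorting is needed.

The input consists of $n\ge2$ positive weights. A \emph{code} assigns to the weight $w_i$ an integer length $l_i$, subject to the Kraft inequality $\sum_i2^{-l_i}\le1$. It is \emph{optimal} if it minimizes $\sum_iw_il_i$. The lengths of an optimal code are the leaf depths of a full binary tree. The \emph{profile} of a code is the sequence $\pi=(n_1,n_2,\dots)$, where $n_d$ is the number of lengths equal to $d$.

Huffman's algorithm \cite{h} repeatedly joins the two lightest trees of a forest. It takes $O(n\log n)$ time, or $O(n)$ time on sorted input \cite{vl}. Even verifying that a given code is optimal takes $\Omega(n\log n)$ time in the worst case \cite{bev}.

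Several algorithms do better on easy inputs. Moffat and Turpin \cite{mt} exploit repeated values in a sorted list. The closest work to ours is that of Belal and Elmasry \cite{be}, whose algorithm is sensitive to the number $k$ of distinct lengths in its output. It takes $O(kn)$ time, and $O(9^k\log^{2k}n)$ comparisons if the input is sorted. Barbay \cite{b} achieves $O(n\log\alpha)$ time, where the \emph{alternation} $\alpha$ is the number of maximal runs of leaves in the sequence of nodes selected by Huffman's algorithm. To our knowledge these are the best adaptive bounds for unsorted weights.

In this paper we give an algorithm that adapts optimally to the whole profile. A \emph{linear decision tree} is a finite tree that branches on the signs of affine functions of the weights and has a code at each leaf. Every algorithm that adds and compares weights gives such a tree. Let $D(\pi)$ be the least $T$ for which some linear decision tree is correct on all inputs and makes at most $T$ tests on every input whose optimal code is unique and has profile $\pi$. Our main result (Theorem~\ref{main}) is that the algorithm runs in
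\[ O(n+D(\pi)) \]
time, where $\pi$ is the profile of its output. This is universal optimality in the sense of \cite{hh}, with the profile in the role of the graph.

We also give an explicit bound. Let $\ell$ be the shortest length, and put
\[ H=\sum_d\frac{n_d}{n}\lg\frac n{n_d}\le\lg k,\qquad \Delta=\frac1n\sum_i\max\{0,\;l_i-\ell-\lg n\}. \]
The running time is $O(n(1+H+\min\{k,\log\alpha,\Delta\}))$ (Theorem~\ref{explicit}). It is linear, for instance, when the number of codewords doubles from each length to the next. In that case $k=\lg(n+1)$, and $\alpha$ can be $\Theta(n)$. For sorted input we show that the worst-case number of comparisons is $\Theta(2^k\log(2+n/2^k))$ (Theorem~\ref{sorted}). On a word RAM we remove the factor $k$ from the bound of \cite{be} for all $k\le(1-\varepsilon)\lg n$ (Theorem~\ref{ram}).

We build on several known ideas. Computing lengths without evaluating all internal nodes is the idea of \cite{be}. The recurrence on prefix sums in Section~\ref{basic} belongs to the package-merge view of Larmore and Hirschberg \cite{lh}, and was recently used for dynamic Huffman coding \cite{ss}. Our search is guided by Golumbic's minimax tree \cite{go}. Ordering weights by the fractional parts of their logarithms, and searching that order by medians, is how such trees are built in \cite{ds,gg}. Splitting at medians on demand comes from multiple selection and deferred data structures \cite{dm,kmr}, and was applied to Huffman codes in \cite{b}. Our lower bounds count faces, following Yao and Rivest \cite{yr}.

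Except in Section~\ref{integers}, we use a RAM that adds and compares weights at unit cost. The algorithm of Section~\ref{detailed} also multiplies each weight once by a power of two. We name the weights so that $w_1\le\dots\le w_n$, with equal weights ordered by input position; the algorithm does not know this order. We write $P(a)=w_1+\dots+w_a$. Level $d$ of a tree consists of its nodes of depth $d$, and $h$ is the longest length. All parameters refer to the code that is output. Inside $O(\cdot)$, logarithms are at least $1$.

Section~\ref{interlace} proves the property on which the method rests. Section~\ref{basic} gives the basic algorithm, and Section~\ref{detailed} implements it for unsorted weights. Section~\ref{optimal} proves optimality. Section~\ref{special} treats presorted and integer weights, and Section~\ref{comments} lists what remains open.

\section{The interlacing property}\label{interlace}

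An \emph{order} is a list of the $2n-1$ nodes of a full binary tree with the following properties. The leaves appear as $w_1,\dots,w_n$, and the internal nodes appear as $I_1,\dots,I_{n-1}$. The node $I_j$ is the parent of the nodes at positions $2j-1$ and $2j$, and comes after them.

For an \emph{index} $r\in\{0,\dots,n-1\}$, let $s(r)$ and $a(r)=2r-s(r)$ be the numbers of internal nodes and of leaves in the first $2r$ positions. Both functions are nondecreasing, and $s(r)<r$ for $r\ge1$. The \emph{boundaries} of the order are
\[ r_1=n-1,\qquad r_{d+1}=s(r_d),\qquad r_{h+1}=0. \]
By induction on $d$, the nodes of depth at least $d$ fill the first $2r_d$ positions. So the weights of length at least $d$ are $w_1,\dots,w_{a(r_d)}$, and the boundaries determine the code.

The \emph{value} of a node is the total weight of the leaves below it. An order with nondecreasing values describes a run of Huffman's algorithm, so its code is optimal. This is the sibling property \cite{g}. Conversely, in an optimal tree no node is heavier than a node of smaller depth, since otherwise we could exchange two subtrees. Sorting the levels by value, from the deepest upwards, thus turns any optimal tree into an order with nondecreasing values and the same lengths. The resulting sequence of values $z_1\le\dots\le z_{2n-1}$ does not depend on how ties are broken.

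The \emph{Huffman order} is the order in which Huffman's algorithm selects the nodes if it prefers leaves in case of ties. The \emph{guide} is the order produced by the same procedure when a new node gets twice the value of its heavier child, instead of the sum of both. This is Golumbic's algorithm \cite{go} in multiplicative form. We write $z_t,s,a$ for the Huffman order and $z'_t,s',a'$ for the guide.

\begin{lemma}\label{inter}
For $t\le2n-2$ we have $z_t\le z'_t\le z_{t+1}$. The position of a leaf in the Huffman order equals its position in the guide or exceeds it by one.
\end{lemma}

\paragraph{Proof.}
Let $N(x)$ be the number of Huffman nodes of value less than $x$, and $S(x)$ the number of internal nodes among them. Define $N'(x)$ and $S'(x)$ likewise for the guide. Then $N(x)-S(x)=N'(x)-S'(x)$, and
\[ S'(x)=\lfloor N'(x/2)/2\rfloor,\qquad \lfloor N(x/2)/2\rfloor\le S(x)\le\lceil N(x/2)/2\rceil. \]
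If $N'\le N\le N'+1$ holds at $x/2$, it follows that $S'\le S\le S'+1$ and $N'\le N\le N'+1$ hold at $x$. All four counts vanish for $x\le w_1$, so these inequalities hold for every $x$. The inequalities for $N$ give the first claim. The second follows because $w_i$ has position $i+S(w_i)$ in one order and $i+S'(w_i)$ in the other.
\qed

Call an order \emph{close} if every leaf has its position in the guide or the next one. The \emph{$j$-th run} is the possibly empty sequence of leaves that directly precedes $I_j$ in the guide. The close orders are those obtained from the guide by moving each $I_j$ to the left past some leaves of the $j$-th run, while keeping it after its children. The Huffman order is close by Lemma~\ref{inter}.

\section{The basic construction method}\label{basic}

To follow the boundaries we have to evaluate $s$. The guide either reveals $s(r)$ or leaves two candidates for it. We explore both candidates and then choose between them with one comparison.

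\subsection{An illustrative example}

Take the weights $2,5,6,8,9,12$. With internal nodes in brackets, the two orders are
\[
\begin{array}{lccccccccccc}
\text{guide:}&2&5&6&8&9&[10]&12&[16]&[20]&[32]&[64]\\
\text{Huffman:}&2&5&6&[7]&8&9&12&[13]&[17]&[25]&[42]
\end{array}
\]
Positions $10$ and $8$ of the guide hold internal nodes. No leaf can move from such a position to the next, so $s(5)=s'(5)=4$ and $s(4)=s'(4)=2$. Position $4$ holds the leaf $8$, which $I_1$ may overtake. Hence $s(2)$ is $0$ or $1$. We evaluate $I_1$, find that $7<8$, and conclude that $s(2)=1$. The boundaries are $5,4,2,1,0$, and the lengths are $4,4,3,2,2,2$. The index $3$ was never examined.

\subsection{The algorithm}

Let $r\ge1$ and $j=s'(r)+1$. We call $r$ a \emph{fork} if position $2r$ of the guide holds a leaf and $j<r$. That leaf is $w_{a'(r)}$, and it belongs to the $j$-th run. The \emph{successors} of a fork are $j-1$ and $j$. Any other $r\ge1$ has the single successor $s'(r)$. Successors of $r$ are smaller than $r$.

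The set $R$ of \emph{live} indices is the smallest set that contains $n-1$ and is closed under taking successors. We say that position $2r$ is live if $r$ is. Put $C(r)=z_1+\dots+z_{2r}$.

\begin{enumerate}
\item Generate $R$ in decreasing order. To \emph{resolve} a live index $r\ge1$, find $a'(r)$ and $P(a'(r))$, and decide whether $r$ is a fork. If it is, also find $w_{a'(r)}$ and $P(a'(r)-1)$.
\item Set $C(0)=0$ and visit the other live indices in increasing order. If $r$ is a fork with larger successor $j$, and $C(j)<C(j-1)+w_{a'(r)}$, set $s(r)=j$. Otherwise set $s(r)=s'(r)$. Then set $C(r)=P(2r-s(r))+C(s(r))$.
\item Follow the boundaries from $r_1=n-1$, and assign the lengths.
\end{enumerate}

\subsection{Proof of correctness}

\begin{lemma}\label{succ}
In a close order, the first $2r$ positions contain $s'(r)$ internal nodes, with one exception. If $r$ is a fork with larger successor $j$, and $I_j$ precedes $w_{a'(r)}$, then they contain $j$ internal nodes.
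\end{lemma}

\paragraph{Proof.}
Leaves move only to the right, and by at most one position. So the count can differ from that of the guide only if position $2r$ of the guide holds a leaf and $I_j$ overtakes it, where $j=s'(r)+1$. Then $I_j$ lies in the first $2r$ positions, which forces $j<r$.
\qed

The number $C(r)$ is the total value of $I_1,\dots,I_r$. Hence $I_j$ has value $C(j)-C(j-1)$, and the test in step 2 decides whether $I_j$ precedes $w_{a'(r)}$ in the Huffman order. The first $2r$ positions hold the first $a(r)$ leaves and the first $s(r)$ internal nodes, which gives the recurrence for $C$. By Lemma~\ref{succ}, $s(r)$ is a successor of $r$. So all boundaries are live, and the output is the code of the Huffman order.

\subsection{Discussion}

The method is useful only if the live indices are few or are clustered. Let $V_d=R\cap[r_{d+1},r_d]$, and let $k_d$ be the number of distinct lengths smaller than $d$.

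\begin{lemma}\label{count}
For $1\le d\le h$ the following hold.
\begin{enumerate}
\item[(a)] $|V_d|=O(2^{k_d})$.
\item[(b)] $|V_d|=O(\alpha)$.
\item[(c)] For $0\le e\le d-\ell$, the set $V_d$ is covered by $O(3^{e/2})$ intervals of length $2^{d-\ell-e+1}$. Also, $|V_d|=O(3^{(d-\ell)/2})$ for $d\ge\ell$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
(a) Call $r$ \emph{inner} at level $d$ if $r_{d+1}<r<r_d$, and let $q_d$ count the live inner indices. We have $q_1=0$. The leaf of a fork $r$ has Huffman position $2r$ or $2r+1$. So an inner index of level $d$ can be a fork only if $n_d>0$.

Let $x$ be live and inner at level $d+1$, and let it be a successor of the live index $r$. Then $|x-s(r)|\le1$. If $s(r)$ is inner at level $d+1$, then $r$ is inner at level $d$, because $s$ is monotone. Otherwise $r$ is a fork, $s(r)\in\{r_{d+2},r_{d+1}\}$, and $x\in\{r_{d+2}+1,r_{d+1}-1\}$. In this case $r_{d+2}<r<r_{d-1}$, where $r_0=n$, so one of the levels $d-1,d,d+1$ has a leaf.

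Consequently $q_{d+1}\le2q_d+2$ if $n_d>0$. If $n_d=0$ then $q_{d+1}\le q_d+2$, and the term $2$ is absent unless an adjacent level has a leaf. Each distinct length thus accounts for one doubling and at most three additive terms. This gives $q_d=O(2^{k_d})$.

(b) If $j$ is the larger successor of a fork, the $j$-th run is nonempty. In the Huffman order its leaves lie between $I_{j-1}$ and $I_{j+1}$. So there are at most $2\alpha$ such $j$, and at most $4\alpha$ successors of forks. Every live index is obtained by iterating $s$ from one of these or from $n-1$. Each such orbit meets $(r_{d+1},r_d]$ at most once.

(c) The proof of (a) shows that $V_{d+1}$ consists of successors of members of $V_d$ and of at most four \emph{ends}, taken from $r_{d+2},r_{d+2}+1,r_{d+1}-1,r_{d+1}$.

From any index, at most three indices can be reached in exactly two steps. This is clear unless the index has two successors $j-1$ and $j$ that are both forks. In that case position $2j$ of the guide holds a leaf, so $s'(j)\le s'(j-1)+1$, and the two pairs of successors overlap. Hence $|V_{d+2}|\le3|V_d|+12$. Together with (a) this gives $|V_{\ell+e}|=O(3^{e/2})$.

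Let $c=\ell+e$. We claim that for $d\ge c$ every member of $V_d$ is within distance $2^{d-c}-1$ of the set $s^{d-c}(V_c)$. This follows by induction on $d$. Applying $s$ at most doubles distances, a successor of $r$ is within $1$ of $s(r)$, and the ends are within $1$ of images of $r_c$ and $r_{c+1}$.
\qed

\section{The detailed construction method}\label{detailed}

We now show how to resolve the live indices when the weights are unsorted. The cost will be governed by the entropy of the gaps between them.

\subsection{Overview}\label{tiers}

We divide the first $2n-2$ positions of the guide into \emph{tiers}. Tier $f$ consists of the nodes with values in $[\theta_f,2\theta_f)$, starting with $\theta_1=w_1$. If tier $f$ contains an even position, we put $\theta_{f+1}=2\theta_f$. Otherwise the next node is a leaf, since an internal node would have its second child in tier $f$, and we let $\theta_{f+1}$ be its weight. No tier is empty. In both cases, the internal nodes of tier $f+1$ are exactly the parents of the even positions of tier $f$. So the last position $N_f$ of tier $f$ satisfies
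\begin{equation}\label{tier}
N_f=|\{i:w_i<2\theta_f\}|+\lfloor N_{f-1}/2\rfloor,\qquad N_0=0.
\end{equation}

A leaf is its own \emph{representative}, and an internal node of the guide has the representative of its second child. The \emph{key} of a leaf $w_i$ of tier $f$ is $2^{-f}w_i$. A node of tier $f$ has value $2^f$ times the key of its representative. Let $\prec$ order the leaves by key, with ties broken first in favor of the higher tier and then in favor of the smaller $i$. By induction on $f$, \emph{the nodes of a tier have distinct representatives, and appear in the order $\prec$ of these representatives}.

\begin{lemma}\label{levels}
The positions of one Huffman level meet at most four tiers, and its weights lie in at most three tiers. The positions of one tier meet at most four Huffman levels.
\end{lemma}

\paragraph{Proof.}
Let $y$ be the second Huffman value of a level. The parent of the first two nodes comes after the whole level, so all values except the first lie in $[y,2y]$. This range meets at most two tiers. By Lemma~\ref{inter}, it also contains the guide values at all positions of the level except the first and the last.

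For the last claim, Lemma~\ref{inter} shows that the Huffman values at all positions of tier $f$ except the first lie in $[\theta_f,2\theta_f)$. A node of depth $d$ is at least as heavy as an internal node of depth $d+1$, and so at least twice as heavy as any node of depth $d+3$ or more. These positions therefore meet at most three levels.
\qed

\subsection{The algorithm}

\subsubsection{Finding the tiers}

We keep the unassigned weights in a list of groups, each preceding the next in sorted order, and we store the minimum and maximum of each group. Initially there is one group. To extract the weights below $2\theta_f$, we repeatedly inspect the first group. If its maximum is below $2\theta_f$, we remove it. If its minimum is at least $2\theta_f$, we stop; this minimum is the smallest remaining weight. Otherwise we split the group at its median, in linear time \cite{bf}. Equation~(\ref{tier}) then gives $N_f$, and hence $\theta_{f+1}$. At the end we compute the keys.

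\subsubsection{Pieces}

Take an interval $J$ of $\prec$ and a range of consecutive tiers. In each of these tiers, the nodes with representatives in $J$ occupy an interval of positions, which we call a \emph{row}. The rows form a \emph{piece} if the lowest is nonempty and has only leaves, and every other row contains an internal node. The second child of an internal node of a piece lies in the row below it. In particular, all representatives are leaves of the piece, so no row has more nodes than the piece has leaves.

For each row we store its interval of positions, an unordered list of its leaves, and the number and total weight of the leaves at earlier positions. Each position points to its row. The initial pieces are obtained by letting $J$ contain all leaves, and cutting below every tier that has no internal node.

To \emph{split} a piece, we find the median of its leaves under $\prec$. This divides $J$ into $J_1\prec J_2$. We then visit the rows from the lowest upwards. The $J_1$-part of a row consists of its leaves in $J_1$, and of one internal node for each even position in the $J_1$-part of the row below. This determines both parts of every row. In each half we drop the empty rows and cut below every row that has no internal node, which leaves a collection of pieces. A split takes time linear in the number of nodes of the piece.

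\subsubsection{Resolving the live indices}

We scan the indices from $n-1$ down to $1$, and mark successors as we find them. For a live index $r$, take the piece that contains position $2r$. Delete its rows above that position, as no later index needs them. While the row of position $2r$ has more than one node, split the piece that contains it. Once the row is a single node, its stored data give everything that step 1 requires.

Step 2 takes $O(n)$ time. In step 3 we know the ranks $a(r_d)$. We assign the lengths by recursively splitting, at its median, every group of weights that is to receive more than one length.

\subsection{Complexity analysis}

Put $\phi(x)=x\lg(2n/x)$ for $0<x\le2n$, and $\phi(0)=0$. This function is nonnegative and concave, hence subadditive. For $A\subseteq\{0,\dots,n\}$ with $0\in A$, let $\Phi(A)$ be the sum of $\phi(g)$ over the \emph{gaps} $g$ between consecutive members of $A$. Adding members to $A$ does not decrease $\Phi(A)$. Cutting a gap $g$ into at most $m$ parts adds at most $g\lg m$.

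\begin{lemma}\label{entropy}
Consider any order, with its functions $s$ and $a$. If a set $A$ of indices contains $0$ and $s(A)\subseteq A$, then $\Phi(A)\le\Phi(a(A))+2n$.
\end{lemma}

\paragraph{Proof.}
Across a gap $g$ of $A$, the increments of $a$ and of $s$ add up to $2g$. Subadditivity gives $\sum_g\phi(2g)\le\Phi(a(A))+\Phi(s(A))\le\Phi(a(A))+\Phi(A)$. Now use $\phi(2g)=2\phi(g)-2g$.
\qed

We charge all splitting by one estimate. Let $B$ be a set of at most $n$ items. Suppose that every split set that meets $B$ contains one of two fixed members of $B$. Suppose also that, of the split sets containing a given item, the $i$-th has at most $2n/2^i$ members of $B$ for $i=0,1,\dots$. Then the members of $B$ take part in splits at most
\begin{equation}\label{charge}
2\sum_{i\ge0}\min\{|B|,\,2n/2^i\}=O(\phi(|B|))
\end{equation}
times in total.

In step 3, let $B$ be the weights of one length. A split group that meets $B$ contains its smallest or its largest member. The cost is therefore $O(\sum_d\phi(n_d))=O(n(1+H))$. The same argument applies to finding the tiers, with $B$ the weights of one tier. By Lemma~\ref{levels} that cost is also $O(n(1+H))$. It remains to bound the work on pieces.

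\begin{lemma}\label{rows}
Every row of a piece that is split contains a live position.
\end{lemma}

\paragraph{Proof.}
The top row contains the position being resolved. Suppose that a row other than the lowest contains the live position $2r$, and let $j=s'(r)+1$. If position $2r$ holds an internal node, that node is $I_{j-1}$. If it holds a leaf, the nearest internal nodes on its two sides are $I_{j-1}$ and $I_j$. The row is an interval with an internal node, so it contains one of them.

If the row contains $I_{j-1}$, the row below contains the live position $2(j-1)$. Otherwise position $2r$ holds a leaf and the row below contains position $2j$. Then $j<r$, so $r$ is a fork and $j$ is live.
\qed

Cut the positions after every live position and after every tier, and call the parts \emph{blocks}. By Lemma~\ref{rows}, a split piece that meets a block contains its first or its last position. A split halves the number of leaves of a piece, rounding up, and this number bounds the size of each row. So (\ref{charge}) applies to every block.

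The positions between two consecutive live positions lie in one Huffman level, because the boundaries are live. They therefore form at most four blocks. Hence the sum of $\phi(|B|)$ over all blocks is at most $2\Phi(R)+4n$. Each node is deleted at most once. The total running time is
\begin{equation}\label{time}
O\bigl(n(1+H)+\Phi(R)\bigr).
\end{equation}

We next estimate $\Phi(R)$. Put $M_d=r_d-r_{d+1}$, and let $g_1\ge g_2\ge\cdots$ be the gaps of $V_d$. They add up to $M_d$, and
\[ \Phi(R)=\sum_d\bigl(\phi(M_d)+X_d\bigr),\qquad\text{where}\quad X_d=\sum_ig_i\lg(M_d/g_i). \]
Lemma~\ref{entropy}, applied to the set of boundaries, gives $\sum_d\phi(M_d)\le n(H+3)$. Since $X_d\le M_d\lg|V_d|$, parts (a) and (b) of Lemma~\ref{count} give $\sum_dX_d=O(n\min\{k,\log\alpha\})$. They also give $X_d=O(M_d)$ for $d<\ell$.

Now let $d\ge\ell$. By part (c), there is a constant $c$ such that for $0\le e\le d-\ell$ all but $c\,3^{e/2}$ of the gaps lie within the covering intervals. Hence
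\[ \sum_{i>c\,3^{e/2}}g_i=O\bigl(2^{d-\ell}(\sqrt3/2)^e\bigr), \]
and for $e=d-\ell$ this sum is empty. Gibbs' inequality gives $X_d\le\sum_ig_i\lg(2i^2)$. Summing the tails, we obtain
\begin{align*}
X_d&=O\Bigl(M_d+\sum_{e\ge0}\min\{M_d,\;2^{d-\ell}(\sqrt3/2)^e\}\Bigr)\\
&=O\bigl(M_d+M_d\max\{0,\lg(2^{d-\ell}/M_d)\}\bigr)\\
&=O\bigl(\phi(M_d)+M_d\max\{0,d-\ell-\lg n\}\bigr).
\end{align*}
Finally, $M_d$ is the number of internal nodes of depth $d-1$, so $M_d=\sum_{i:\,l_i\ge d}2^{d-1-l_i}$. It follows that $\sum_dM_d\max\{0,d-\ell-\lg n\}\le n\Delta$. We have proved the following.

\begin{theorem}\label{explicit}
An optimal prefix code for $n$ unsorted weights can be constructed in $O(n(1+H+\min\{k,\log\alpha,\Delta\}))$ time.
\end{theorem}

Every level but the deepest has an internal node, so a run of leaves meets at most two levels, and $k\le2\alpha$. As $H\le\lg k$, the bound is both $O(kn)$ and $O(n\log\alpha)$.

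It can be smaller than both by a factor $\log n$. Let $k$ be a power of two, and let $n_d=2^d/k$ for $\lg k\le d<k+\lg k$. This is the shape that Zipf's law suggests. Here $n=2^k-1$, $H<2$ and $\Delta=0$, so every input with this profile takes $O(n)$ time. The second deepest level has $(n+1)/4$ leaves and as many internal nodes. By Lemma~\ref{realize} below they may alternate, and then $\alpha=\Theta(n)$.

\section{Optimality for every profile}\label{optimal}

We show that the work in (\ref{time}) cannot be avoided. From the given input we construct another one, with the same profile, in which every live index is a boundary of some optimal code. We then show that a decision tree has to identify all optimal codes, not just one.

\subsection{Creating ties}

Fix an order. An index $r$ may be declared a \emph{tie} if positions $2r$ and $2r+1$ hold, in either sequence, a leaf and an internal node $I_j$ with $j<r$.

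\begin{lemma}\label{realize}
For every order and every set of ties there are distinct positive weights for which the values increase strictly along the order, except that positions $2r$ and $2r+1$ have equal values for each tie $r$.
\end{lemma}

\paragraph{Proof.}
We choose the values from left to right. An internal node is \emph{ready} once both its children have values. A tied leaf copies the value of its partner. If the partner comes later, it is already ready, because $j<r$. Any other leaf gets a value above that of the preceding node, and below that of the next internal node if this node is ready.

These choices are possible because of the following invariant: the next internal node, if ready, is strictly heavier than the last node placed, unless the two are tied. Indeed, an internal node is strictly heavier than its children. It is also strictly heavier than the previous internal node, because siblings are never tied. The choice of the leaf values preserves the invariant. The weights are distinct because the tied pairs are disjoint.
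\qed

For such weights, exchanging the two nodes of any subset of the ties gives an order with the same sequence of values, and hence an optimal code. Call an index \emph{reachable} if it is a boundary of one of these orders. The exchange at a tie $r$ switches $s(r)$ between $j-1$ and $j$, and changes no other value of $s$. Whether $r$ is a boundary depends only on the values of $s$ at larger indices. With $s$ and $a$ taken from the fixed order, we therefore have three rules.
\begin{enumerate}
\item[(i)] The index $n-1$ is reachable. If $r$ is reachable, so is $s(r)$.
\item[(ii)] If a tie $r$ with internal node $I_j$ is reachable, so are $j-1$ and $j$.
\item[(iii)] If $r\ge1$ is reachable, there are an optimal tree and a depth $d$ such that exactly $2r$ nodes have depth at least $d$, and $a(r)$ of them are leaves.
\end{enumerate}

\subsection{Counting sets of optimal codes}

Let $\Opt(x)$ be the set of optimal codes for the weight vector $x$. Let $U$ be either the set of all positive vectors or the set of strictly increasing positive vectors. The next lemma adapts the argument of \cite{yr}.

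\begin{lemma}\label{faces}
Let $X\subseteq U$ be a finite set whose members have pairwise different sets $\Opt(x)$. Choose $\lambda(x)\in\Opt(x)$ for each $x\in X$. Every linear decision tree that is correct on $U$ makes at least $\log_5|X|$ tests on some input in $U$ whose only optimal code is one of the $\lambda(x)$.
\end{lemma}

\paragraph{Proof.}
Let $y$ be the vector with coordinates $2^{-\lambda_i(x)}$. By Gibbs' inequality, $\lambda(x)$ is the only optimal code for $y$, and hence for $x+\varepsilon y$ with $\varepsilon>0$. For all small $\varepsilon$, the input $x+\varepsilon y$ lies in $U$ and follows one and the same path. For each test on this path, record its outcome and whether it vanishes at $x$. There are five possibilities per test, and no record is a proper prefix of another. It suffices to show that the record determines $\Opt(x)$.

Let $x$ and $x'$ have the same record. Let $Z$ be the set of inputs in $U$ that follow their path, and let $\lambda$ be the code at its end. Then $\lambda$ is optimal throughout the closure of $Z$, which contains $x$ and $x'$. For small $\delta>0$ the closure also contains $x''=x+\delta(x-x')$. The reason is that a test vanishing at $x$ vanishes at $x'$ and $x''$, while every other test has the same sign at $x''$ as at $x$.

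Take $\mu\in\Opt(x)$. The linear function $u\mapsto(\mu-\lambda)\cdot u$ is nonnegative at $x'$ and $x''$, and is zero at $x$, which lies strictly between them. So it is zero at $x'$, and $\mu\in\Opt(x')$. By symmetry, $\Opt(x)=\Opt(x')$.
\qed

\subsection{The lower bound}

Consider any input. Let $R$ be its set of live indices and $\pi$ the profile of the output. Call $j$ \emph{contested} if it is the larger successor of a live fork. At most one boundary is a fork with larger successor $j$. Indeed, if $r_d>r_{d'}$ were two such boundaries, then $r_{d'}\le s(r_d)\le j<r_{d'}$. Let $\rho(j)$ be this boundary if it exists, and any live fork with larger successor $j$ otherwise.

We modify the Huffman order. For each contested $j$, we move $I_j$ next to the leaf that has position $2\rho(j)$ in the guide, keeping $I_j$ on the same side of that leaf. The leaf belongs to the $j$-th run, so the two nodes now occupy positions $2\rho(j)$ and $2\rho(j)+1$. Since $j<\rho(j)$, the result is a close order. Denote its functions by $s^*$ and $a^*$. By Lemma~\ref{succ} we have $s^*(R)\subseteq R$, and $s^*$ agrees with $s$ at every boundary. So the new order also has profile $\pi$. Declare every $\rho(j)$ a tie, and let $w^*$ be the weights given by Lemma~\ref{realize}.

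Every live index is reachable for $w^*$. We use downward induction. The successor of a live index $r$ that is not a fork is $s^*(r)$, and rule (i) applies. The successors $j-1,j$ of a live fork are covered by rule (ii), applied to the larger live index $\rho(j)$.

Now let $x$ be any permutation of $w^*$. By rule (iii), for each positive $b\in a^*(R)$ some optimal code for $x$ has exactly $b$ lengths that are at least $d$, for some $d$. In any optimal code, such lengths belong to the $b$ smallest weights. So $\Opt(x)$ determines which coordinates are the $b$ smallest, for every $b\in a^*(R)$. If $b_1,b_2,\dots$ are the gaps of $a^*(R)$, the number of different sets $\Opt(x)$ is at least
\[ \frac{n!}{\prod_ib_i!}\ge e^{-n}\prod_i(n/b_i)^{b_i}. \]
Each permutation has an optimal code with profile $\pi$. Lemma~\ref{faces} therefore gives $\Phi(a^*(R))=O(n+D(\pi))$.

By Lemma~\ref{entropy}, $\Phi(R)\le\Phi(a^*(R))+2n$. Since $R$ contains the boundaries, we also have $n(1+H)\le\Phi(a^*(R))$. Substituting these two inequalities in (\ref{time}) yields our main theorem.

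\begin{theorem}\label{main}
The algorithm of Section~\ref{detailed} constructs an optimal prefix code for $n$ unsorted weights in $O(n+D(\pi))$ time, where $\pi$ is the profile of the code. Thus, for every profile, no algorithm based on linear tests is asymptotically faster in the worst case over the inputs whose unique optimal code has that profile.
\end{theorem}

\subsection{A hard family for each $k$}\label{family}

Let $5\le k\le\lg n$. We specify an order level by level from the top, writing $\mathtt E$ for a leaf and $\mathtt I$ for an internal node. We call $I_j$ and position $2j$ reachable if $j$ is.

Level $1$ is $\mathtt{II}$ and level $2$ is $\mathtt{IEIE}$. The last node of level $2$ is tied with the first node of level $1$. By rule (ii) the second position of level $2$ is reachable, and by rule (i) so is the first internal node of that level.

Suppose that the current level has $2v$ internal nodes, of which the first $v$ are reachable. Append the levels $\mathtt I^{4v}$ and $(\mathtt{EEII})^{2v}$. Positions $4,8,\dots,4v$ of the latter are reachable, and we tie each of them with the next position. The new level has $4v$ internal nodes, and by rule (ii) the first $2v$ are reachable. After $k-5$ such steps we have $v=2^{k-5}$, and have used $4v-2$ leaves.

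Let $m$ be the largest power of two with $4v+3vm\le n$. Then $m\ge8$ and $m=\Theta(n/2^k)$. Append $\lg m-1$ levels without leaves, and then a \emph{wide} level with $vm$ leaves and $vm$ internal nodes. Its positions $m,2m,\dots,vm$ are reachable. Finish with a level of $2vm$ leaves, and replace the first of them by a balanced tree that brings the number of leaves to $n$. The code has at most $k$ distinct lengths.

The first half of the wide level consists of $v$ groups of $m$ positions. We may put any number of leaves from $0$ to $m$ into each group, and make up the total in the second half. If each group gets $m/2$ leaves, then permuting the weights gives at least $(v!)^{m/2}=2^{\Omega(n(k-5))}$ different sets of optimal codes. Lemma~\ref{faces} gives the following.

\begin{corollary}\label{kn}
For $6\le k\le\lg n$, every linear decision tree makes $\Omega(kn)$ tests on some input whose optimal code is unique and has at most $k$ distinct lengths.
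\end{corollary}

The lower-bound argument in \cite{be} concerns $k=\Theta(\log n)$. The corollary shows that, in this model, $O(kn)$ cannot be improved in terms of $n$ and $k$ alone at any $k$ in the range.

\section{Presorted and integer weights}\label{special}

\subsection{Presorted weights}\label{presorted}

We keep the basic algorithm and change the way indices are resolved. Only comparisons of sums of weights are counted. Multiplication by a power of two can be done by repeated addition, so the model is exactly that of \cite{be}.

Consecutive levels without leaves double in size, so $h\le k(1+\lg n)$. By Lemma~\ref{levels} there are at most $4h$ tiers, and at most $3k$ of them are \emph{occupied}, meaning that they contain a leaf. One comparison per tier and one binary search per occupied tier find all tiers with $O(k\log n)$ comparisons. If position $2r$ lies in an unoccupied tier, then $r$ is not a fork and $a'(r)$ is known at once.

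Suppose that position $2r$ lies in tier $f$, the $i$-th occupied tier from below, and let $x$ be its representative. The leaves of tiers $1,\dots,f$ form $i$ lists, each sorted by $\prec$. It suffices to find $x$ and its rank in every list.

Let $c$ be a vector that selects a prefix of each list. Evaluate (\ref{tier}) for tiers $1,\dots,f$, replacing its first term at each tier by the number of weights in lower tiers plus the number selected in that tier. Call the result $\nu(c)$. It is monotone in $c$ and needs no comparison of weights. If $c$ selects an initial segment of $\prec$, then induction on the tiers shows that $\nu(c)-N_{f-1}$ is the number of nodes of tier $f$ with representatives in the segment. In that case $\nu(c)\ge2r$ if and only if the segment contains $x$.

We search as in selection from sorted lists \cite{fj}. Each list has a window; the leaves before it precede $x$, and the leaves after it follow $x$. While at least two windows are nonempty, take their medians, and find the least median $u$ and the greatest median $v$ under $\prec$. Let $c$ select all leaves before the windows, and in each nonempty window the leaves up to and including its median, except for $v$.
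\begin{itemize}
\item If $\nu(c)\ge2r$ then $x\prec v$, since otherwise every selected leaf would precede $x$. We remove $v$ and the leaves after it from its window.
\item If $\nu(c)<2r$ then $u\prec x$, since otherwise every leaf up to $x$ would be selected. We remove $u$ and the leaves before it from its window.
\end{itemize}
When one window remains, a binary search with $\nu$ finds $x$. Each step halves a window and uses $O(i)$ comparisons. So the search uses $O(i^2\log(2+p))$ comparisons if the windows initially hold $p$ leaves.

To resolve a batch of $q$ indices of one tier, we resolve the median index first. Its representative divides the windows between the two halves of the batch, and we recurse. The searches at one depth of this recursion have disjoint windows. By concavity the batch costs $O(i^2q\log(2+n/q))$ comparisons.

We process the tiers from the top, and two batches per tier suffice. Indeed, if $j$ is a successor of $r$ and positions $2j$ and $2r$ are both in tier $f$, then $I_j$ must be the first internal node above tier $f$. So only one index can be generated within a tier.

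It remains to bound $q$. By Lemma~\ref{levels}, the weights of the first $i$ occupied tiers have at least $i/3$ distinct lengths. In the Huffman order they lie at most one position beyond tier $f$, and that tier meets at most four levels. For each such level $d$ we therefore have $k_d\le k-i/3+4$. Lemma~\ref{count}(a) now gives $q=O(2^{k-i/3})$. Forks occur only in occupied tiers, and each costs one comparison in step 2. The total number of comparisons is
\[ O\Bigl(k\log n+\sum_{i\ge1}i^2\,2^{k-i/3}\log\bigl(2+n/2^{k-i/3}\bigr)\Bigr)=O\bigl(2^k\log(2+n/2^k)\bigr). \]

For a matching lower bound we use Section~\ref{family}. There are $(m+1)^v$ ways to choose the numbers of leaves in the $v$ groups of the wide level, where now $v=2^{k-5}$. Each choice gives a strictly increasing weight vector by Lemma~\ref{realize}.

Two different choices differ in $a(r)$ for one of the reachable positions $2r$ that end a group. No such $r$ is a tie, so $z_{2r}<z_{2r+1}$. By Section~\ref{interlace}, whenever an optimal tree has exactly $2r$ nodes of depth at least $d$, the leaves among them are then the $a(r)$ weights that are at most $z_{2r}$. Hence the code that rule (iii) provides for one choice is not optimal for the other. Lemma~\ref{faces} gives a lower bound of $v\log_5(m+1)$ tests.

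\begin{theorem}\label{sorted}
An optimal prefix code for $n$ presorted weights can be constructed with $O(2^k\log(2+n/2^k))$ comparisons. For $5\le k\le\lg n$, every linear decision tree for presorted weights makes $\Omega(2^k\log(2+n/2^k))$ tests on some input whose optimal code is unique and has at most $k$ distinct lengths.
\end{theorem}

In particular, $o(n)$ comparisons suffice exactly when $\lg n-k\to\infty$. The bound of \cite{be} is sublinear only for $k=O(\log n/\log\log n)$.

\subsection{Integer weights}\label{integers}

Now let the weights be unsorted integers that fit in a word, on a RAM with multiplication and words of at least $\lg n$ bits. We use the splitting lemma of Han and Thorup \cite{ht}: \emph{any $p$ distinct word-size integers can be partitioned deterministically, in $O(p)$ time, into sets $X_0<X_1<\cdots$ of size at most $\sqrt p$ each.} We make the weights distinct by appending their input positions, which lengthens the words only by a constant factor.

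Fix $\varepsilon>0$. After $\lceil\lg(2/\varepsilon)\rceil$ rounds of splitting, the weights form ordered groups of size at most $n^{\varepsilon/2}$. In $O(n)$ time we record the group of each rank, and the total weight that precedes each group. We then run the algorithm of Section~\ref{presorted}, which reads its input only through the numbers $w_i$ and $P(i)$. When it first accesses a rank in some group, we sort that group and compute its prefix sums. So an access costs $O(n^{\varepsilon/2}\log n)$ time.

All numbers fit in $O(1)$ words. In particular, we compare the keys of leaves $w$ and $w'$ in tiers $f>f'$ by comparing $w$ with $2^{f-f'}w'$, which is less than $2\theta_f$.

Suppose that $k\le(1-\varepsilon)\lg n$. There are $O(\log^2n)$ levels and tiers, so Lemma~\ref{count}(a) gives $|R|=O(2^k\log^2n)$. Each live index needs $\log^{O(1)}n$ operations and accesses. The total is $n^{1-\varepsilon/2}\log^{O(1)}n=o(n)$. Every group that receives more than one length contains a rank $a(r_d)$, so it can be sorted within the same bound. Writing the output then takes $O(n)$ time.

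\begin{theorem}\label{ram}
For every fixed $\varepsilon>0$, an optimal prefix code for $n$ unsorted integer weights can be constructed deterministically on a word RAM in $O(n)$ time whenever $k\le(1-\varepsilon)\lg n$.
\end{theorem}

\section{Comments}\label{comments}

For algorithms based on linear tests, Theorem~\ref{main} gives the best possible dependence of the running time on the profile, and Theorem~\ref{sorted} gives the best possible dependence on $n$ and $k$ in the sorted case. On a word RAM, Theorem~\ref{ram} gives linear time in the entire range $k=o(\log n)$ in which the $O(kn)$ bound improves on Huffman's algorithm.

The proof of Theorem~\ref{main} shows that $n+D(\pi)=\Omega(n(1+H))$. So the complexity of a profile is $\Theta(n(1+H))$ whenever $\Delta=O(1+H)$. We do not give a closed formula that is tight for all profiles. Our lower bounds are also not proved for algebraic decision trees of higher degree.

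We have not obtained linear time on a word RAM for every $k$. By Theorem~\ref{sorted}, linear tests alone require $\Omega(n)$ comparisons when $k$ reaches $\lg n$, even on sorted input. Our approach of probing the sorted list only a few times therefore ends there. Whether optimal prefix codes can always be constructed faster than integers can be sorted remains open.

\begin{thebibliography}{99}

\bibitem{b} J. Barbay. Optimal prefix free codes with partial sorting. In \emph{Proc. CPM}, 2016. arXiv:1602.00023.

\bibitem{be} A. Belal and A. Elmasry. Optimal prefix codes with fewer distinct codeword lengths are faster to construct. arXiv:cs/0509015. Preliminary version in \emph{Proc. STACS}, 2006.

\bibitem{bev} A. Belal and A. Elmasry. Verification of minimum-redundancy prefix codes. \emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem{bf} M. Blum, R. Floyd, V. Pratt, R. Rivest and R. Tarjan. Time bounds for selection. \emph{J. Comput. Syst. Sci.} 7, 1973.

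\bibitem{dm} D. Dobkin and J. I. Munro. Optimal time minimal space selection algorithms. \emph{J. ACM} 28, 1981.

\bibitem{ds} M. Drmota and W. Szpankowski. Precise minimax redundancy and regret. \emph{IEEE Trans. Inform. Theory} 50, 2004.

\bibitem{fj} G. Frederickson and D. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. \emph{J. Comput. Syst. Sci.} 24, 1982.

\bibitem{g} R. Gallager. Variations on a theme by Huffman. \emph{IEEE Trans. Inform. Theory} 24, 1978.

\bibitem{gg} P. Gawrychowski and T. Gagie. Minimax trees in linear time. arXiv:0812.2868, 2008.

\bibitem{go} M. Golumbic. Combinatorial merging. \emph{IEEE Trans. Comput.} 25, 1976.

\bibitem{hh} B. Haeupler, R. Hlad\'{\i}k, V. Rozho\v{n}, R. Tarjan and J. T\v{e}tek. Universal optimality of Dijkstra via beyond-worst-case heaps. In \emph{Proc. FOCS}, 2024.

\bibitem{ht} Y. Han and M. Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. In \emph{Proc. FOCS}, 2002.

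\bibitem{h} D. Huffman. A method for the construction of minimum-redundancy codes. \emph{Proc. IRE} 40, 1952.

\bibitem{kmr} R. Karp, R. Motwani and P. Raghavan. Deferred data structuring. \emph{SIAM J. Comput.} 17, 1988.

\bibitem{lh} L. Larmore and D. Hirschberg. A fast algorithm for optimal length-limited Huffman codes. \emph{J. ACM} 37, 1990.

\bibitem{vl} J. van Leeuwen. On the construction of Huffman trees. In \emph{Proc. ICALP}, 1976.

\bibitem{mt} A. Moffat and A. Turpin. Efficient construction of minimum-redundancy codes for large alphabets. \emph{IEEE Trans. Inform. Theory} 44, 1998.

\bibitem{ss} M. Seddighin and S. Seddighin. Fully dynamic Huffman coding in truly sublinear time. arXiv:2612.34503, 2026.

\bibitem{yr} A. Yao and R. Rivest. On the polyhedral decision problem. \emph{SIAM J. Comput.} 9, 1980.

\end{thebibliography}

\end{document}
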